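\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\gh}{\hat{g}}
\newcommand{\bh}{\hat{b}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Improved eigenvalue and index estimates]{Improved eigenvalue and index estimates for minimal hypersurfaces in $\HH^m\times\R$ and in $\HH^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the estimates of B\'erard, Castillon and Cavalcante for minimal hypersurfaces in $\HH^m\times\R$. We raise their lower bound on the spectrum of the Laplacian and, in dimension $2$, we find its exact order in terms of the angle function. We prove that the index of a minimal surface in $\HH^2\times\R$ is at most a universal constant times its total extrinsic curvature, which answers a question of theirs. For surfaces with finite index, we lower their upper bound on the bottom of the spectrum from $2/7$ to $8/31$ in $\HH^2\times\R$, and we show that their bound $4/7$ in $\HH^3$ is not optimal. The bounds on the volume growth improve accordingly.
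\end{abstract}

\maketitle

\section{Introduction}

This paper improves three groups of estimates obtained by P.~B\'erard, Ph.~Castillon and M.~Cavalcante in \cite{BCC}: the lower bound on the spectrum of a minimal hypersurface in $\HH^m\times\R$, the upper bound on the index of a minimal surface in $\HH^2\times\R$, and the upper bounds on the spectrum and on the volume growth of a stable minimal surface in $\HH^2\times\R$ or $\HH^3$.

\medskip

We use the following notations. All manifolds are connected. For a minimal hypersurface $(M,g)\looparrowright(\Mh,\gh)$, we write $\nu$ for a unit normal and $A$ for the shape operator. When $\Mh=\HH^m\times\R$, we set $v=\gh(\nu,\partial_t)$. The Laplacian $\Delta_g=-\dv\nabla$ is non-negative, and $\lambda_\sigma\le\lambda_e$ are the infima of its spectrum and of its essential spectrum. If $V(r)$ is the volume of the geodesic ball of radius $r$ about a fixed point of $M$, the volume growth is
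$$\mu=\limsup_{r\to\infty}r^{-1}\ln V(r).$$

\medskip

Section \ref{s-low} deals with the bound $\lambda_\sigma\ge\frac14(m-2+\alpha^2)^2$ of \cite{BCC}, where $\alpha=\inf_M|v|$. This bound is sharp for $\alpha=0$ and $\alpha=1$. We improve it for all the other values of $\alpha$ and for all $m$ (Propositions \ref{P-high} and \ref{P-two}). For $m=2$ we replace $\alpha^4/4$ by a bound of order $\ln^{-2}(1/\alpha)$ as $\alpha\to0$, and we show that this order is optimal.

\medskip

In Section \ref{s-ind}, we prove that minimal surfaces in $\HH^2\times\R$ and in $\HH^3$ satisfy
$$\Ind(M)\le C\int_M|A|^2\,dv_g$$
with a universal constant $C$. In fact, only the region where $|A|$ is large contributes (Proposition \ref{P-ind}). Whether such a bound holds in $\HH^2\times\R$ is asked in \cite[Section 4.2]{BCC}.

\medskip

Section \ref{s-stab} concerns complete minimal surfaces with finite index. The bounds of \cite{BCC} are $\lambda_e\le2/7$ in $\HH^2\times\R$ and $\lambda_e\le4/7$ in $\HH^3$. The latter improved a result of A.~Candel \cite{Can}; see \cite{MSW,RSV} for later proofs and extensions. We know of no smaller constants in the literature. We prove that
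$$\lambda_e\le\frac{\mu^2}4\le\frac8{31}\quad\text{in }\HH^2\times\R,\qquad\qquad\lambda_e\le\frac{\mu^2}4\le\lambda_*<\frac47\quad\text{in }\HH^3$$
(Propositions \ref{P-831} and \ref{P-47}). A horizontal slice has $\lambda_e=1/4$, so the first bound closes more than three quarters of the gap left by $2/7$. The constant $\lambda_*$ is universal but not explicit. We do not determine the optimal constant in either space.

\medskip

The formulas used throughout are collected in Section \ref{s-pre}. Integrals are taken with respect to $dv_g$ unless another measure is indicated.

\section{Preliminary computations}\label{s-pre}

Expanding $\int_M|\nabla f+fX|^2\ge0$ gives the following form of Barta's inequality (see \cite{BM}).

\begin{lemma}\label{L-barta}
For any smooth vector field $X$ on $M$ and any $f\in C_0^\infty(M)$,
$$\int_M|df|^2\ge\int_M\big(\dv X-|X|^2\big)f^2.$$
\end{lemma}

As in \cite{BCC}, we write the metric of $\HH^m\times\R$ as
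$$\gh=e^{2s}(dx_1^2+\cdots+dx_{m-1}^2)+ds^2+dt^2.$$
The Busemann function $\bh=s$ has Hessian $e^{2s}\sum dx_i^2$. We let $b=\bh|_M$ and we split the normal as $\nu=\nu_x+w\,\partial_s+v\,\partial_t$.

\begin{lemma}\label{L-fields}
Let $M^m\looparrowright\HH^m\times\R$ be minimal. The field $Y=v\,\partial_s-w\,\partial_t$ is tangent to $M$, and
\begin{gather*}
|\nabla b|^2=1-w^2,\qquad g(\nabla b,Y)=v,\qquad|Y|^2=v^2+w^2,\\
\dv\nabla b=m-2+v^2+w^2,\qquad\dv Y=(m-1)v.
\end{gather*}
\end{lemma}

\begin{proof}
We have $\gh(Y,\nu)=0$ and $\nabla b=\partial_s-w\nu$, which gives the first line. By minimality, $\dv\nabla b$ is the trace of $\Hess\bh$ on $TM$, namely $m-1-|\nu_x|^2$; this is the computation of \cite[Section 3]{BCC}. For a tangent vector $X$,
$$dv(X)=-g(AX,\partial_t^\top),\qquad dw(X)=-g(AX,\partial_s^\top)+\Hess\bh(X,\nu).$$
Since $A$ is symmetric and $\partial_t^\top=\partial_t-v\nu$, we get $dv(\partial_s^\top)-dw(\partial_t^\top)=v|\nu_x|^2$. Hence $\dv Y=v|\nu_x|^2+v(m-1-|\nu_x|^2)$.
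\end{proof}

Now let $M$ be an orientable minimal surface with Gaussian curvature $K$, and set $q=\frac12|A|^2$, so that $A^2=q\,\mathrm{Id}$. Let $J$ be the Jacobi operator and $Q$ its quadratic form. In $\HH^2\times\R$, the function $t$ is harmonic on $M$, with $|dt|^2=1-v^2$, and
\begin{equation}\label{E-hr}
K=-v^2-q,\qquad J=\Delta_g+1-v^2-2q,\qquad Jv=0,\qquad|dv|^2=(1-v^2)q.
\end{equation}
In $\HH^3$, we have
\begin{equation}\label{E-h3}
K=-1-q,\qquad J=\Delta_g+4+2K,\qquad\dv\nabla\ln q=4K\ \text{ where }q>0.
\end{equation}
The last identity holds because the Hopf differential is holomorphic. In both spaces, if $f$ is Lipschitz with compact support and $h$ is smooth, an integration by parts gives
\begin{equation}\label{E-ground}
Q[hf]=\int_M\big(h^2|df|^2+(hJh)f^2\big).
\end{equation}

\section{Lower bounds for hypersurfaces in $\HH^m\times\R$}\label{s-low}

\begin{proposition}\label{P-high}
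Let $M^m\looparrowright\HH^m\times\R$, $m\ge3$, be a complete, orientable, minimal hypersurface, and let $\alpha=\inf_M|v|$. Then
$$\lambda_\sigma\ge\frac{(m-2)^2+2\alpha+(2m-5)\alpha^2}{4}.$$
\end{proposition}

\begin{proof}
Let $\beta=(m-2)/2$. If $\alpha=0$, apply Lemma \ref{L-barta} to $\beta\nabla b$. Otherwise, choose $\nu$ so that $v\ge\alpha$, and let $X=\beta\nabla b+\frac12Y$. By Lemma \ref{L-fields},
$$\dv X-|X|^2=\beta^2+\frac v2+\Big(\beta-\frac14\Big)(v^2+w^2)+\beta^2w^2\ge\beta^2+\frac\alpha2+\frac{2m-5}4\,\alpha^2,$$
and Lemma \ref{L-barta} applies.
\end{proof}

\noindent\textbf{Remark}. This exceeds the bound of \cite[Corollary 3.2]{BCC} by $\frac14(2\alpha-\alpha^2-\alpha^4)$, which is positive for $0<\alpha<1$.

\begin{proposition}\label{P-two}
\begin{enumerate}
\item Let $M^2\looparrowright\HH^2\times\R$ be a complete, orientable, minimal surface with $\alpha=\inf_M|v|>0$. Then
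$$\lambda_\sigma\ge\max\Big\{\frac\alpha4,\ \frac1{16\ln^2(9/\alpha)}\Big\}.$$
\item For each $\alpha\in(0,1)$, there is such a surface with $\lambda_\sigma\le\dfrac{\pi^2}{4\ln^2(1/\alpha)}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Assertion 1]
We may assume $v\ge\alpha$. The projection $M\to\HH^2$ multiplies lengths by at least $\alpha$, so it is a covering and $M$ is simply connected. Since $K\le-\alpha^2$, Ahlfors' lemma \cite{Ah} shows that $M$ is conformally the unit disc. Let $g_P=4|dz|^2/(1-|z|^2)^2$ and $\ell=\ln(9/\alpha)$. From \eqref{E-hr} we get
\begin{equation}\label{E-omega}
K-\dv\nabla\ln(1+v)=-v,\qquad\dv\nabla\artanh v=v\ \text{ where }v<1.
\end{equation}

\textbf{1}. We first show that
\begin{equation}\label{E-bloch}
(1-v^2)\,g\le\tfrac83\,\ell^2g_P.
\end{equation}
Let $\phi$ be a holomorphic function with real part $t$, so that $|\phi'|^2|dz|^2=(1-v^2)g$. Let $R_\phi$ be the supremum of the radii of the Euclidean discs onto which $\phi$ maps some subdomain bijectively. Bloch's theorem, with the constant of \cite{Ah}, states that $(1-|z|^2)|\phi'(z)|\le4R_\phi/\sqrt3$. In other words, $(1-v^2)g\le\frac43R_\phi^2\,g_P$.

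Consider such a disc, with centered Euclidean coordinates $(x,y)$. By \eqref{E-omega}, the function $\omega=\artanh v$ satisfies $\omega_{xx}+\omega_{yy}=\frac12\sinh2\omega$ there. Let $[-a,a]^2$ be a square contained in the disc. The function $\Theta(x)=\ln\coth(x/2)$ is positive on $(0,\infty)$ and solves $\Theta''=\frac12\sinh2\Theta$. Since $\sinh$ is superadditive on $[0,\infty)$, the sum
$$\Theta(a+x)+\Theta(a-x)+\Theta(a+y)+\Theta(a-y)$$
is a supersolution in the open square, and it tends to $+\infty$ at the boundary. The maximum principle gives
$$\alpha\le\omega(0,0)\le4\Theta(a)\le\frac8{e^a-1}.$$
Thus $a\le\ell$. It follows that $R_\phi\le\sqrt2\,\ell$, which proves \eqref{E-bloch}.

\textbf{2}. For $\rho<1$, let $g_\rho\ge g_P$ be the complete conformal metric of curvature $-1$ on $\{|z|<\rho\}$. Define $\psi$ by $(1+v)^2g=\psi g_\rho$. It tends to $0$ as $|z|\to\rho$, so it attains its maximum at some point $p$. By \eqref{E-omega}, the metric $\psi g_\rho$ has curvature $-v/(1+v)^2$. This curvature also equals $\psi^{-1}(-1+\frac12\Delta_{g_\rho}\ln\psi)$, and $\Delta_{g_\rho}\ln\psi\ge0$ at $p$. Together with \eqref{E-bloch}, this gives at $p$
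$$\frac{v}{(1+v)^2}\,\psi\le1,\qquad\frac{1-v^2}{(1+v)^2}\,\psi\le\frac83\,\ell^2.$$
The first inequality implies $\max\psi\le(1+\alpha)^2/\alpha$. Since $(1+v)^2\le4v+(1-v^2)$ and $\ell>2$, the two together imply $\max\psi\le4+\frac83\ell^2\le4\ell^2$. Letting $\rho\to1$, we obtain
$$g\le\min\{1/\alpha,\,4\ell^2\}\,g_P.$$
The Dirichlet integral is conformally invariant and the spectrum of $g_P$ starts at $1/4$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Assertion 2]
We use the translation invariant graphs (see \cite{BS}). Write the metric of $\HH^2$ as $d\rho^2+\cosh^2\!\rho\,dy^2$, and consider the entire graph $t=t(\rho)$ with
$$t'(\rho)=\sqrt{1-\alpha^2}\,(\sinh^2\!\rho+\alpha^2)^{-1/2}.$$
It is minimal because $\cosh\rho\cdot t'/\sqrt{1+t'^2}$ is constant, and $v^2=1-(1-\alpha^2)/\cosh^2\!\rho$ has infimum $\alpha^2$. With $dx=(\sinh^2\!\rho+\alpha^2)^{-1/2}d\rho$, the induced metric is $\cosh^2\!\rho\,(dx^2+dy^2)$ on a strip $\{|x|<T\}$, where
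$$T\ge\int_0^\infty\frac{d\rho}{e^\rho-1+\alpha}=\frac{\ln(1/\alpha)}{1-\alpha}\ge\ln(1/\alpha).$$
The conformal factor is at least $1$, so $\lambda_\sigma\le\pi^2/(4T^2)$.
\end{proof}

\noindent\textbf{Remarks}. (i) For $m=2$, the bound of \cite{BCC} is $\alpha^4/4$. (ii) The sinh-Gordon equation for $\omega$ is classical, see \cite{HST}. The metric $\frac14(1+v)^2g$ is the one defined by the holomorphic energy density of the harmonic projection onto $\HH^2$, compare \cite{Wan}. Step 2 adapts the proof of Ahlfors' lemma.

\section{Index of minimal surfaces in $\HH^2\times\R$ and in $\HH^3$}\label{s-ind}

The index $\Ind(M)$ is the supremum of the dimensions of the subspaces of $C_0^\infty(M)$ on which $Q$ is negative definite. Set $\Lambda=1/4$ if $\Mh=\HH^2\times\R$, and $\Lambda=9/4$ if $\Mh=\HH^3$.

\begin{proposition}\label{P-ind}
Let $\Mh$ be $\HH^2\times\R$ or $\HH^3$, and let $0<\theta<\Lambda$. There is a constant $C_\theta$ such that every orientable minimal surface $M\looparrowright\Mh$, complete or not, satisfies
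$$\Ind(M)\le C_\theta\int_{\{|A|^2>\theta\}}|A|^2.$$
In particular, $\Ind(M)\le C\int_M|A|^2$ for a universal constant $C$.
\end{proposition}

\noindent\textbf{Remarks}. (i) In $\HH^2\times\R$, it is shown in \cite[Corollary 4.2 and Proposition 4.3]{BCC} that a complete surface with $\int_M|A|^2<\infty$ has finite index, at most $C_r\int_M|A|^{2r}$ for each $r>1$, with $C_r\to\infty$ as $r\to1$. Both statements follow from Proposition \ref{P-ind}, now with $C_r$ bounded as $r\to1$. (ii) Linear bounds are due to Tysk \cite{Ty} in $\R^3$ and to Cheng and Tysk \cite{CT} in $\R^n$. For closed surfaces in Riemannian manifolds, see \cite{EM,SS}. The latter bounds involve the area, which is infinite for complete surfaces in $\Mh$. (iii) We follow the scheme of \cite{BCC}, but in the metric induced by the Gauss lift. This lift (see \cite{JR}) plays the part of the Gauss map in \cite{Ty,CT}.

\begin{lemma}\label{L-sob}
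There is a universal constant $c_S$ such that, for every $M$ as above and every $f\in C_0^\infty(M)$, the metric $g_*=(1+q)g$ satisfies
$$\Big(\int_Mf^4\,dv_{g_*}\Big)^{1/2}\le c_S\int_M\big(|df|_{g_*}^2+f^2\big)\,dv_{g_*}.$$
\end{lemma}

\begin{proof}
Fix a closed Riemannian manifold $N$ covered by $\Mh$. Give its unit tangent bundle $UN$ the Sasaki metric, and fix a Nash isometric embedding $\iota:UN\to\R^n$. The normal defines a map $\nu:M\to UN$, and we set $\Psi=\iota\circ\nu$. Since $|X|^2+|AX|^2=(1+q)|X|^2$, the map $\Psi$ is an isometric immersion of $(M,g_*)$.

We claim that $|\Delta_g\Psi|\le C(1+q)$, where $C$ denotes constants which depend only on $N$ and $\iota$. Cover $N$ by finitely many relatively compact charts. Let $y^i$ be the coordinates of the immersion, and $\nu^i$ the components of the normal, in one of them. A minimal immersion is a harmonic map, so $|dy^i|+|\Delta_gy^i|\le C$. If $D$ is the ambient connection and $(e_j)$ is an orthonormal frame of $M$, then
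$$D_X\nu=-AX,\qquad\sum_jD^2_{e_j,e_j}\nu=-\dv A-|A|^2\nu.$$
The Codazzi equation and $\operatorname{tr}A=0$ give $|\dv A|\le C$. Therefore $|d\nu^i|\le C(1+|A|)$ and $|\Delta_g\nu^i|\le C(1+|A|^2)$. As $\Psi$ is a fixed smooth function of $(y^i,\nu^i)$, the claim follows from the chain rule.

The mean curvature vector $\vec H=-(1+q)^{-1}\Delta_g\Psi$ of $\Psi$ is thus bounded by $C$. The Michael--Simon inequality \cite{MS} reads
$$\|\varphi\|_{L^2(g_*)}\le C\int_M\big(|d\varphi|_{g_*}+|\vec H||\varphi|\big)\,dv_{g_*}.$$
Take $\varphi=f^2$ and use $2|f||df|_{g_*}\le|df|_{g_*}^2+f^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-ind}]
Write $J=\Delta_g+U-2q$, where $U=1-v^2$ in $\HH^2\times\R$ and $U=2$ in $\HH^3$. Then $U\ge0$ and
$$\int_M\big(|df|^2+Uf^2\big)\ge\Lambda\int_Mf^2,\qquad f\in C_0^\infty(M).$$
This is \cite[Proposition 4.1]{BCC} in $\HH^2\times\R$ and follows from \cite{CL} in $\HH^3$. Completeness plays no role: it suffices to apply Lemma \ref{L-barta} to $\frac12\nabla b$, where $b$ is the restriction of a Busemann function, for which $\dv\nabla b\ge v^2$ and $\dv\nabla b\ge1$ respectively.

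Let $\varepsilon=(\Lambda-\theta)/5$. By conformal invariance of the Dirichlet integral,
$$Q[f]\ge\int_M\Big(\varepsilon|df|^2+\big((1-\varepsilon)\Lambda-2q\big)f^2\Big)=\varepsilon\int_M\big(|df|_{g_*}^2+f^2-Wf^2\big)\,dv_{g_*},$$
where
$$W=\frac{(2+\varepsilon)q+\varepsilon-(1-\varepsilon)\Lambda}{\varepsilon(1+q)}.$$
We have $W\le3/\varepsilon$ everywhere. Moreover $W\le0$ where $2q\le\theta$, because $\varepsilon(1+\Lambda+\theta/2)\le\Lambda-\theta$.

We now use the Cwikel--Lieb--Rozenblum inequality of Levin and Solomyak \cite[Theorem 1.2]{LS}. It states that if a positive operator $T$ generates a symmetric Markov semigroup and satisfies $\|f\|_4^2\le c_S\langle Tf,f\rangle$, then $T-W$ has at most $e^2c_S^2\int W_+^2$ negative eigenvalues. By Lemma \ref{L-sob}, it applies to $T=\Delta_{g_*}+1$ with Dirichlet conditions on any relatively compact domain. Hence
$$\Ind(M)\le\frac{9e^2c_S^2}{\varepsilon^2}\int_{\{|A|^2>\theta\}}(1+q)\le\frac{9e^2c_S^2}{\varepsilon^2}\Big(\frac1\theta+\frac12\Big)\int_{\{|A|^2>\theta\}}|A|^2.\qedhere$$
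\end{proof}

\section{Bounds derived from a finite index assumption}\label{s-stab}

We use two classical facts about a complete, orientable, minimal surface $M$ in $\HH^2\times\R$ or $\HH^3$. First, $M$ has infinite area by the monotonicity formula, so that Brooks' theorem \cite{Br} gives
\begin{equation}\label{E-brooks}
\lambda_\sigma\le\lambda_e\le\mu^2/4.
\end{equation}
Second, if $M$ has finite index, there is a compact set $\mathcal K$ such that $M\setminus\mathcal K$ is stable and carries a positive solution of $Ju=0$ \cite[Proposition 1]{FC}.

\subsection{Intrinsic results}

In this subsection, $(M,g)$ is any complete non-compact surface. Let $r$ be the distance to a fixed point, and put $B(R)=\{r<R\}$ and $C(R,S)=\{R<r<S\}$. Given $R>1$, $\gamma>0$ and $S>\max\{R,2/\gamma\}$, we set
$$k=\gamma S,\qquad\tau=1-r/S,\qquad\zeta=\tau^{k-1},$$
and we define the Lipschitz function
$$f_S=\begin{cases}(1-R/S)^k\,(r-R+1)_+&\text{if }r\le R,\\ \tau^k&\text{if }R\le r\le S,\\ 0&\text{if }r\ge S.\end{cases}$$
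On $B(R)$, both $f_S$ and $|df_S|$ are at most $1$. On $C(R,S)$, we have $f_S=\tau\zeta$ and $|df_S|=\gamma\zeta$ almost everywhere. These test functions are, up to the cut-off, those of \cite{BCC}, and the method goes back to \cite{Po,CM,Cas}. From now on, $C_1,C_2,\dots$ are constants which do not depend on $S$.

\begin{lemma}\label{L-rad}
We have
\begin{equation}\label{E-rad}
\int_{C(R,S)}Kf_S^2\le C_1-\Big(4-\frac2k\Big)\gamma^2\int_{C(R,S)}\zeta^2.
\end{equation}
If $\int_{C(R,S)}\zeta^2$ stays bounded as $S\to\infty$, then $\mu\le2\gamma$.
\end{lemma}

\begin{proof}
Let $\xi$ be non-negative, non-increasing and convex on $[R,S]$, with $\xi(S)=0$, and let $L(R)$ be the length of $\partial B(R)$. Castillon's inequality (\cite[Lemma 1.8]{Cas}, also \cite[Lemma 5.2]{BCC}) states that
$$\int_{C(R,S)}K\xi^2(r)\le\xi^2(R)\Big(2\pi-\int_{B(R)}K\Big)-2\xi(R)\xi'(R)L(R)-\int_{C(R,S)}(\xi^2)''(r).$$
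For $\xi=(1-r/S)^k$, we have $\xi(R)\le1$, $|\xi'(R)|\le\gamma$ and $(\xi^2)''=(4-2/k)\gamma^2\zeta^2$. This proves \eqref{E-rad}.

As $S\to\infty$, $\zeta$ tends to $e^{-\gamma r}$ pointwise. Under the boundedness assumption, Fatou's lemma gives $\int_Me^{-2\gamma r}<\infty$, and so $V(r)=O(e^{2\gamma r})$.
\end{proof}

The next statement extends \cite[Proposition 5.3]{BCC} to a variable coefficient.

\begin{proposition}\label{P-intr}
Let $\lambda\ge0$, and let $a:M\to[0,a_0]$ be continuous, with $a_0<4$. Assume that
\begin{equation}\label{E-weighted}
\int_M\Big(a\,|df|^2+\big(K+\lambda(4-a)\big)f^2\Big)\ge0
\end{equation}
for all Lipschitz functions $f$ with compact support outside some fixed compact set. Then $\mu\le2\sqrt\lambda$.
\end{proposition}

\begin{proof}
Let $\gamma>\sqrt\lambda$, and choose $R$ so that $B(R-1)$ contains the compact set. Insert $f_S$ into \eqref{E-weighted}. Using \eqref{E-rad} and $f_S\le\zeta$ on $C(R,S)$, we find
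$$\int_{C(R,S)}\Big((4-a)(\gamma^2-\lambda)-\frac{2\gamma^2}k\Big)\zeta^2\le C_2.$$
For large $S$, the factor in front of $\zeta^2$ is at least $\frac12(4-a_0)(\gamma^2-\lambda)>0$. Lemma \ref{L-rad} gives $\mu\le2\gamma$.
\end{proof}

\subsection{Applications to minimal surfaces in $\HH^2\times\R$}

\begin{proposition}\label{P-831}
Let $M\looparrowright\HH^2\times\R$ be a complete, orientable, minimal surface with finite index, for instance a stable one. Then
$$\lambda_\sigma\le\lambda_e\le\frac8{31}\qquad\text{and}\qquad\mu\le2\sqrt{\frac8{31}}.$$
\end{proposition}

\begin{proof}
Let $\lambda=8/31$. We establish \eqref{E-weighted} with a coefficient $a$ depending on $y=v^2\in[0,1]$. By \eqref{E-hr},
\begin{equation}\label{E-y}
|dy|^2=4y(1-y)q,\qquad\dv\nabla y=2y(1-y)+2(1-3y)q.
\end{equation}
Let $f$ be Lipschitz with compact support in $M\setminus\mathcal K$.

\textbf{1}. Let $\beta=217/312$, and define $h>0$ by
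$$h^2=\frac{32}{39}-\beta y=\frac18+\beta(1-y).$$
Comparing the values at $y=0$ and $y=1$, we see that
\begin{equation}\label{E-lin}
y+\frac{32}{39}(1-y)=\lambda(4-h^2).
\end{equation}
From $h\Delta_gh=\frac12\Delta_g(h^2)+|dh|^2$ and \eqref{E-y}, we get
\begin{align*}
hJh&=(1-y)(h^2+\beta y)-q\Big(2h^2-\beta(1-3y)-\frac{\beta^2y(1-y)}{h^2}\Big)\\
&=\frac{32}{39}(1-y)-q\Big(\frac{295}{312}+\frac{\beta y}{8h^2}\Big).
\end{align*}
The stability of $M\setminus\mathcal K$ and \eqref{E-ground} give
\begin{equation}\label{E-one}
0\le\int_M\Big\{h^2|df|^2+\Big[\frac{32}{39}(1-y)-q\Big(\frac{295}{312}+\frac{\beta y}{8h^2}\Big)\Big]f^2\Big\}.
\end{equation}

\textbf{2}. Let $c(y)=\dfrac{3}{8(5-3y)}$ and $X=\frac12c(y)\nabla y$. By \eqref{E-y},
$$\dv X=cy(1-y)+q\big((1-3y)c+2y(1-y)c'\big),\qquad|X|^2=c^2y(1-y)q.$$
Moreover,
$$\int_Mf^2\dv X\le2\int_M|f||X||df|\le\int_M\Big(\lambda cqf^2+\frac{cy(1-y)}\lambda|df|^2\Big).$$
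We add this inequality to \eqref{E-one} and use \eqref{E-lin}. The result is
\begin{equation}\label{E-two}
0\le\int_M\Big\{a\,|df|^2+\big[\lambda(4-a)-y-q-qE\big]f^2\Big\},
\end{equation}
where
$$a=h^2+\frac{cy(1-y)}\lambda,\qquad E=\frac{\beta y}{8h^2}-\frac{17}{312}+(1-\lambda-3y)c+2y(1-y)c'.$$

\textbf{3}. We check that $E>0$ on $[0,1]$. Explicitly,
$$8E=\frac{217y}{256-217y}-\frac{17}{39}+\frac{3(115-348y+93y^2)}{31(5-3y)^2}.$$
Since $217/256\ge11/13$, the first term is at least $11y/(13-11y)$. Reducing to a common denominator,
$$8E\ge\frac{3640+5617y-45210y^2+52173y^3}{1209\,(13-11y)(5-3y)^2}.$$
The numerator equals
$$500(2y-1)^2(26y+3)+(2140-1383y)+790y^2+173y^3,$$
which is positive on $[0,1]$.

Since $K=-y-q$ and $qE\ge0$, inequality \eqref{E-two} implies \eqref{E-weighted}. Finally, $c\le3/16$ gives $0<a<2$. We conclude by Proposition \ref{P-intr} and \eqref{E-brooks}.
\end{proof}

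\noindent\textbf{Remarks}. (i) The choice $h^2=1/2$, $c=0$ leads to the constant $2/7$ of \cite[Propositions 5.4 and 5.5]{BCC}. The gain comes from the two equations satisfied by $v$ in \eqref{E-hr}. (ii) The optimal constant lies between $1/4=8/32$ and $8/31$, whereas $2/7=8/28$. For entire minimal graphs, the sharp bound $\mu\le1$ follows from the area estimates of Manzano and Nelli \cite{MN}. We do not know whether it extends to all stable surfaces.

\subsection{Applications to minimal surfaces in $\HH^3$}

The operator $\Delta_g+4+2K$ is non-negative on the hyperbolic plane of curvature $-16/7$, for which $\lambda_\sigma=4/7$. So the constant $4/7$ cannot be lowered by using only the positivity of this operator. We will also use the last identity in \eqref{E-h3}.

\begin{proposition}\label{P-47}
There is a universal constant $\lambda_*<4/7$ such that every complete, orientable, minimal surface $M\looparrowright\HH^3$ with finite index satisfies
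$$\lambda_\sigma\le\lambda_e\le\lambda_*\qquad\text{and}\qquad\mu\le2\sqrt{\lambda_*}.$$
\end{proposition}

Set $\gamma_0=\sqrt{4/7}$. We first exclude the equality case, and then make the exclusion uniform.

\begin{lemma}\label{L-rigid}
No complete, orientable, minimal surface in $\HH^3$ with bounded curvature carries a positive function $u$ such that $Ju=0$ and $|d\ln u|\equiv\gamma_0$.
\end{lemma}

\begin{proof}
Assume that $u$ exists, and write $u=e^{-\gamma_0\varphi}$. Then $|d\varphi|\equiv1$, so the integral curves of $\nabla\varphi$ are complete geodesics. Along them, $y=\dv\nabla\varphi$ satisfies the Riccati equation $y'+y^2+K=0$. The equation $Ju=0$ reads $\gamma_0^2-\gamma_0y=4+2K$. Since $4=7\gamma_0^2$, we obtain
$$-K=3\gamma_0^2+\tfrac12\gamma_0y,\qquad y'=-(y-2\gamma_0)\big(y+\tfrac32\gamma_0\big).$$
If $y<-\frac32\gamma_0$ at some point, then $y$ tends to $-\infty$ in finite time, which is impossible. Hence $-K\ge\frac94\gamma_0^2=\frac97$, that is, $q\ge\frac27$ on $M$.

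So $\ln q$ is smooth and bounded from below, and $\dv\nabla\ln q=4K\le-4$ by \eqref{E-h3}. This contradicts the Omori--Yau maximum principle \cite{Yau}.
\end{proof}

\begin{lemma}\label{L-gap}
There are universal constants $\rho\ge1$, $\delta>0$ and $V_0$ with the following property. Let $M\looparrowright\HH^3$ be a complete, orientable, minimal surface, and let $u$ be a positive solution of $Ju=0$ on an intrinsic ball $B(p,3\rho)$. Then $B(p,\rho)$ has area at most $V_0$, and
$$\int_{B(p,\rho)}\big(|d\ln u|-\gamma_0\big)^2\ge\delta.$$
\end{lemma}

\begin{proof}
A ball which carries a positive solution of $Ju=0$ is stable. By the curvature estimate for stable surfaces \cite{Sch,RST}, $|A|$ is bounded by a universal constant at the center of any stable intrinsic ball of radius $1$. Once $\rho$ is chosen, the area bound therefore follows from Bishop's comparison theorem.

Suppose that no pair $(\rho,\delta)$ is suitable. Then there are surfaces $M_n$ and positive solutions $u_n$ on $B(p_n,3n)$, with $u_n(p_n)=1$ and
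$$\int_{B(p_n,n)}\big(|d\ln u_n|-\gamma_0\big)^2<\frac1n.$$
Move $p_n$ to a fixed point of $\HH^3$ by an isometry. The second fundamental forms are uniformly bounded on $B(p_n,2n)$. A subsequence of these pointed immersions thus converges smoothly to a complete, orientable, minimal immersion with bounded curvature. By Harnack's inequality and elliptic estimates, a subsequence of $u_n$ converges smoothly on compact sets to a positive solution of $Ju=0$. The limit satisfies $|d\ln u|\equiv\gamma_0$, contrary to Lemma \ref{L-rigid}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-47}]
Define the universal constants
$$N=1+\frac{8e^{4\rho}V_0}\delta,\qquad\eta=\frac1{48N},\qquad\gamma=\gamma_0-\eta\in(0,1).$$
Let $u$ be a positive solution of $Ju=0$ on $M\setminus\mathcal K$, and let $Z=|d\ln u|$. Choose $R$ so that $\mathcal K\subset B(R-1-3\rho)$, and let $S>4(R+\rho)$. On $C(R,S)$, set
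$$P=4(1-\tau^2)+(\gamma_0-\tau Z)^2\ge0.$$

\textbf{1}. Formula \eqref{E-ground}, applied with $h=u$ and $f=f_S/u$, gives
$$Q[f_S]=\int_M|df_S-f_S\,d\ln u|^2\ge\int_{C(R,S)}(\gamma-\tau Z)^2\zeta^2.$$
On the other hand, by \eqref{E-h3} and \eqref{E-rad},
$$Q[f_S]\le C_3+\int_{C(R,S)}\Big(4\tau^2-7\gamma^2+\frac4k\Big)\zeta^2.$$
We have $7\gamma^2\ge4-11\eta$ and $(\gamma-\tau Z)^2\ge\frac12(\gamma_0-\tau Z)^2-\eta^2$. Therefore
\begin{equation}\label{E-def}
\int_{C(R,S)}\Big(\frac P2-12\eta-\frac4k\Big)\zeta^2\le C_3.
\end{equation}

\textbf{2}. We claim that
\begin{equation}\label{E-avg}
\int_{C(R,S)}\zeta^2\le V(R+\rho)+N\int_{C(R,S)}P\zeta^2.
\end{equation}
Where $r\le R+\rho$, we simply use $\zeta\le1$. Where $r\ge S/4$, we have $\tau\le3/4$ and so $P\ge1$. It remains to treat $C(R+\rho,S/4)$.

On $C(R,S/2)$ we have $\tau\ge1/2$, hence $|d\ln\zeta|\le2$ and
$$\tfrac12|Z-\gamma_0|\le|\tau Z-\gamma_0|+(1-\tau),\qquad\text{so that}\qquad(Z-\gamma_0)^2\le8P.$$
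If $p\in C(R+\rho,S/4)$, then $B(p,\rho)\subset C(R,S/2)$, and Lemma \ref{L-gap} yields
$$\delta\,\zeta^2(p)\le8e^{4\rho}\int_{B(p,\rho)}P\zeta^2.$$
Every ball of radius $\rho$ centered in $C(R,S/2)$ has area at most $V_0$. Integrating over $p$ and using Fubini's theorem, we get
$$\delta\int_{C(R+\rho,S/4)}\zeta^2\le8e^{4\rho}V_0\int_{C(R,S/2)}P\zeta^2,$$
which proves \eqref{E-avg}.

\textbf{3}. Since $12\eta=1/(4N)$, inequalities \eqref{E-def} and \eqref{E-avg} give
$$\Big(\frac1{4N}-\frac4k\Big)\int_{C(R,S)}\zeta^2\le C_4.$$
Let $S\to\infty$, so that $k\to\infty$. Lemma \ref{L-rad} shows that $\mu\le2\gamma$. By \eqref{E-brooks}, the proposition holds with $\lambda_*=(\gamma_0-\eta)^2$.
\end{proof}

\noindent\textbf{Remark}. The compactness argument in Lemma \ref{L-gap} is the only non-effective step. An explicit pair $(\rho,\delta)$, together with an explicit curvature estimate, would give a numerical value for $\lambda_*$.

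\end{document}
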